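# Seiberg–Witten invariants and Milnor fibers (irreducible corners and non-isolated singularities)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Némethi and Nicolaescu proved that the modified Seiberg–Witten invariant of the link of $f(x,y)+z^n$ equals $-\sigma(F)/8$, where $F$ is the Milnor fiber, if $f$ is irreducible and the link is a rational homology sphere. We extend this identity to non-isolated singularities, with $\partial F$ in place of the link, and to germs without any symmetry. It holds for every Weierstrass polynomial which becomes irreducible and quasi-ordinary at one corner of a blow-up of the plane. This covers $f+z^n$ for every $f$, reduced or not, and all quasi-ordinary germs. For an arbitrary reduced germ we show that the error in the identity equals that of suitable members of its Iomdin series.

## 1. Introduction

Let $g:(\mathbb C^3,0)\to(\mathbb C,0)$ be a reduced analytic germ, whose singularity need not be isolated. Let $F$ be its Milnor fiber, $\sigma(F)$ the signature of $F$, and $M=\partial F$. The nowhere vanishing form $dx\wedge dy\wedge dz/dg$ defines a spin structure on $F$. We write $\sigma_{can}$ for the induced $spin^c$ structure on $M$. If $M$ is a rational homology sphere, set
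$$\operatorname{def}(g):=\mathbf{sw}^0_M(\sigma_{can})+\sigma(F)/8 .$$

For an isolated singularity, $M$ is the link and $\sigma_{can}$ is its canonical $spin^c$ structure. In that case Némethi and Nicolaescu conjectured that $\operatorname{def}(g)=0$ [NN1]. They proved this for $g=f(x,y)+z^n$ with $f$ irreducible [NN3, Theorem 1.2].

We do not require that the singularity be isolated, that $g$ be a suspension, or that $f$ be irreducible. Some hypothesis must remain, because the conjecture is false in general [LMN]. Ours concerns a single infinitely near point of the $(x,y)$-plane.

**1.1. Definition.** Let $g\in\mathbb C\{x,y\}[z]$ be a reduced Weierstrass polynomial. A *corner* is an intersection point $q$ of two exceptional curves of a composition of point blow-ups $\tilde Y\to(\mathbb C^2,0)$. It is an *irreducible corner of $g$* if the pull-back of $g$ is irreducible in $\mathcal O_{\tilde Y,q}[z]$ and its discriminant vanishes near $q$ only on the exceptional curves.

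**1.2. Theorem.** *If $g$ has an irreducible corner and $M=\partial F$ is a rational homology sphere, then*
$$-\mathbf{sw}^0_M(\sigma_{can})=\sigma(F)/8. \tag{1}$$

**1.3. Corollary.** *Let $g$ be a reduced Weierstrass polynomial such that $\partial F$ is a rational homology sphere. Then (1) holds in each of the following cases.*

*(a) $g=f(x,y)+z^n$, where $f\neq0$ is arbitrary. In particular $f$ may have multiple factors.*

*(b) $g$ is quasi-ordinary, that is, its discriminant is a monomial times a unit.*

*(c) For some $\phi(x,y)$, the set $\{g=\phi=0\}$ is an irreducible curve germ. This curve may be non-reduced and may lie in the singular locus.*

The passage to non-isolated singularities rests on a second result, which needs no corner.

**1.4. Theorem.** *Let $g$ be any reduced Weierstrass polynomial such that $\partial F$ is a rational homology sphere. Choose the coordinate $x$ so that $g(0,y,z)$ is reduced. Then for all sufficiently large and divisible $N$, the germ $g+x^N$ has an isolated singularity with rational homology sphere link, and*
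$$\operatorname{def}(g)=\operatorname{def}(g+x^N).$$

**1.5. Earlier work.** For integral homology spheres, (1) is the Casson invariant conjecture of Neumann and Wahl, who proved it for suspensions [NW]. Besides [NN3], the conjecture of [NN1] was proved for weighted homogeneous singularities [NN2], for splice quotients [NO, BN], and for Newton nondegenerate hypersurfaces [Sig]. The counterexamples of [LMN] are superisolated singularities.

All these results concern isolated singularities, and they use negative definite plumbing graphs. For a non-isolated germ, $\partial F$ is still a graph manifold, but in general it has no negative definite plumbing; see [NS]. We know of no earlier result of type (1) in that setting.

**1.6. Outline of the proof.** In the isolated case we follow the strategy of [NO, BN]: we compare Okuma's recursion for the geometric genus with the surgery formula of Braun and Némethi. The main point is that the topological series of each branch of the resolution graph is the generating series of a semigroup of values (4.5). This extends [NN3, 6.6] and the formula of [CDG] for plane branches.

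To prove it, we use approximate roots to present the graded ring of each exceptional curve as a tower of simple extensions. Such presentations appear in [CMT, AC]. The Lin–Zaidenberg theorem then controls each step of the tower (section 3).

In section 6 we show that $\operatorname{def}(g+x^N)$ is a polynomial in $N$ along an arithmetic progression, with value $\operatorname{def}(g)$ at $N=0$. We then show that this polynomial is constant. The periodicity of signatures in such series goes back to Neumann [Neu].

**1.7. Notations.** We write $\mathbb N=\{0,1,2,\dots\}$. The degree of a rational function is the degree of its numerator minus that of its denominator. For $R\subset\mathbb C(\tau)$, the sets $\deg R$ and $\operatorname{ord}_pR$ consist of the degrees and orders of the nonzero elements of $R$.

## 2. Preliminaries and notations

**2.1. The surgery formula.** For any rational homology sphere, $\mathbf{sw}^0_M(\sigma)=\mathcal T_{M,\sigma}(1)-\lambda_W(M)/2$, where $\mathcal T$ is the sign-refined Reidemeister–Turaev torsion and $\lambda_W$ is the Casson–Walker invariant [Ni].

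Let $\Gamma$ be a negative definite tree of rational curves $E_v$, $v\in\mathcal V$, with valences $\delta_v$, canonical cycle $K$ and boundary $M$. Put
$$\mathfrak s(\Gamma)=\mathbf{sw}^0_M(\sigma_{can})-(K^2+\#\mathcal V)/8 .$$
If $\Gamma$ is a resolution graph of an isolated hypersurface singularity $g$, the Laufer–Durfee formula $8p_g+\sigma(F)+K^2+\#\mathcal V=0$ gives
$$\operatorname{def}(g)=\mathfrak s(\Gamma)-p_g .$$

Let $c_\delta(a)$ be the coefficient of $s^a$ in the power series $(1-s)^{\delta-2}$. For a vertex $u$ define
$$Z_{\Gamma,u}(t)=\sum_l\ \prod_{v}c_{\delta_v}(-l\cdot E_v)\ t^{l_u},$$
where $l=\sum l_vE_v$ runs over the integral cycles. This is a rational function whose poles are roots of unity. Let $\operatorname{pc}Z_{\Gamma,u}$ be the value at $1$ of its polynomial part. Equivalently, the sum of the coefficients of $t^j$, $j<k$, is a polynomial in $k$ for large and divisible $k$, and $\operatorname{pc}Z_{\Gamma,u}$ is its constant term.

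If $\Gamma_i$ are the components of $\Gamma\setminus u$, then [BN, Theorem 1.0.1] states that
$$\mathfrak s(\Gamma)=\operatorname{pc}Z_{\Gamma,u}+\sum_i\mathfrak s(\Gamma_i). \tag{2}$$

Now let $\Gamma$ be the graph of a good resolution of a normal germ $X$, and let $X_i$ be the germ obtained by contracting $\Gamma_i$. Let $\mathcal F_j\subset\mathcal O_X$ be the ideal of functions of order at least $j$ along $E_u$. The next argument is Okuma's [Ok].

**2.2. Lemma.** *Assume the following.*

*(i) Some non-unit of $\mathcal O_X$ has a strict transform which meets no exceptional curve other than $E_u$.*

*(ii) $\sum_j\dim(\mathcal F_j/\mathcal F_{j+1})\,t^j=Z_{\Gamma,u}(t)$.*

*(iii) $p_g(X_i)=\mathfrak s(\Gamma_i)$ for all $i$.*

*Then $p_g(X)=\mathfrak s(\Gamma)$.*

*Proof.* Let $l$ be the exceptional part of the divisor of the function in (i). Then $l\cdot E_v=0$ for $v\ne u$, so $\mathcal F_{kl_u}=H^0(\mathcal O(-kl))$. Hence
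$$\dim\mathcal O_X/\mathcal F_{kl_u}=\chi(\mathcal O_{kl})+p_g(X)-h^1(\mathcal O(-kl)).$$
The bundle $\mathcal O(-l)$ is the pull-back of an ample bundle on the surface obtained by contracting all the $\Gamma_i$. By Serre vanishing, $h^1(\mathcal O(-kl))=\sum p_g(X_i)$ for $k\gg0$. Since $\chi(\mathcal O_{kl})$ is a polynomial in $k$ without constant term, $\operatorname{pc}Z_{\Gamma,u}=p_g(X)-\sum p_g(X_i)$. Now use (2). ∎

**2.3. Rational singularities.** On a resolution of a rational singularity or of a smooth point, a line bundle of non-negative degree on every exceptional curve is generated by global sections [Li, Theorem 12.1].

**2.4. Quasi-ordinary polynomials.** Let $P\in\mathbb C\{x_1,x_2\}[z]$ be an irreducible quasi-ordinary Weierstrass polynomial of degree $n$. The normalization of $\{P=0\}$ is a toric germ. The exponents of its monomials form a lattice $\Lambda\supset\mathbb Z^2$, and the characteristic exponents factor the index as $n=n_1\cdots n_r$.

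Let $Q_k$ be the approximate root of $P$ of degree $n_1\cdots n_{k-1}$, so that $Q_{r+1}=P$. Its coefficients are polynomials over $\mathbb Q$ in those of $P$. We use the following facts [GP].

- On the normalization, $Q_k$ is a unit times a monomial of exponent $\gamma_k\in\Lambda$, for $1\le k\le r$.
- One has $\gamma_{k+1}\geq n_k\gamma_k$ coordinatewise, for $k<r$.
- The sums $b\cdot\gamma=\sum b_k\gamma_k$ with $0\le b_k<n_k$ represent each class of $\Lambda/\mathbb Z^2$ exactly once.

For such $b$ we write $Q^b=\prod Q_k^{b_k}$. These polynomials are monic, of degrees $0,1,\dots,n-1$.

**2.5. Simply connected curves.**

(a) Let $\{h=0\}\subset\mathbb A^2$ be a reduced curve whose connected components are simply connected. After a polynomial automorphism, either $h$ is weighted homogeneous with positive weights, or $h=y^{\varepsilon}p(x)$ with $\varepsilon\in\{0,1\}$ and $\deg p\geq2$. This is the Lin–Zaidenberg theorem [LZ], in the form [AZ, Theorem 1.3(b)].

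(b) Let a finite cyclic group $\mu$ act linearly on $\mathbb A^2$, freely off the origin. Every irreducible simply connected curve in $\mathbb A^2/\mu$ is an orbit closure of a $\mathbb C^*$-action on that surface [AZ].

## 3. Simple extensions of graded rings

**3.1. Definitions.** In this section a *graded ring* is a finitely generated $\mathbb Z$-graded domain $A=\bigoplus A_j$ over $\mathbb C$, with $A_0$ of Krull dimension one, which has a homogeneous unit of positive degree. The degrees occurring in $A$ form a group. Each nonzero $A_j$ is a torsion-free $A_0$-module of rank one.

We call $A$ *cuspidal* if the normalization of $A_0$ is a polynomial ring $\mathbb C[\tau]$ and $A_0$ separates the points of the $\tau$-line.

A cuspidal ring is *monomial* if $\tau$ can be chosen so that $A_0$ is spanned by powers of $\tau$, and every nonzero $A_j$ is isomorphic to an $A_0$-submodule of $\mathbb C[\tau]$ spanned by powers of $\tau$. If $A_0$ is smooth, this holds for every choice of $\tau$. If $A$ is monomial and $A_0$ is singular, then $\tau=0$ is its only singular point.

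**3.2. Algebraic Lemma.** *Let $A\subset A'=A[U]/(h)$ be graded rings, where $h$ is homogeneous and monic in $U$. Assume that $A'$ is cuspidal. Then:*

*(a) $A$ is cuspidal.*

*(b) If $A$ is monomial, so is $A'$.*

*Proof.* (a) Let $\mathbb C[\theta]$ be the normalization of $A'_0$. The normalization of $\operatorname{Spec}A_0$ is a finite image of a line, so it is a line, with coordinate $\tau=\pi(\theta)$ for a polynomial $\pi$. Given two fibers of $\pi$, choose $a\in A'_0$ equal to $0$ on one and to $1$ on the other. The trace of $a$ on the free $A$-module $A'$ lies in $A_0$ and separates the two values of $\tau$.

(b) Let $n$ be the order of $\deg U$ modulo the group of degrees of $A$. Since $h$ is homogeneous and $A'$ is a domain, $h$ is a polynomial in $U^n$. Each graded piece of $A'$ is a power of $U$ times a graded piece of the subring generated by $A$ and $U^n$. So we may assume $n=1$.

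Put $d=\deg U$ and $m=\deg_Uh=\deg\pi$. We may assume $m\geq2$. After translating $U$, we may also assume that its trace is zero. We will use the following observation twice.

> $(*)$ If $u\in\mathbb C[\xi^{\pm1}]$ has trace zero for the map $\xi\mapsto\xi^m$ of $\mathbb C^*$, and is injective on every fiber of this map, then $u$ is a monomial.

Indeed, for a primitive $m$-th root of unity $\zeta$, the function $u(\xi)-u(\zeta\xi)$ has no zeros, and it has the same exponents as $u$.

*The geometric setting.* Choose $r\geq1$ and a unit in $A_{rd}$. Setting this unit equal to $1$ makes $\bigoplus_{b\in\mathbb Z/r}A_{-bd}$ the ring of a reduced curve $G$. Let $\zeta\in\mu_r$ act on $A_{-bd}$ by $\zeta^{-b}$ and on $U$ by $\zeta$. Then $G/\mu_r=\operatorname{Spec}A_0$, and $h$ is a semi-invariant function on $G\times\mathbb A^1$. We have
$$C:=\operatorname{Spec}A'_0=\{h=0\}/\mu_r\ \subset\ V:=(G\times\mathbb A^1)/\mu_r=\operatorname{Spec}\bigoplus_{b\geq0}A_{-bd}U^b .$$

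Let $G_1$ be a component of the normalization of $G$, with stabilizer $\mu\subset\mu_r$. It is a connected cyclic cover of the $\tau$-line with group $\mu$. The normalization of $V$ is $\bar V=(G_1\times\mathbb A^1)/\mu$.

Let $\tilde C\subset G_1\times\mathbb A^1$ be the curve $\{h=0\}$, which is reduced, and let $\bar C=\tilde C/\mu$. The normalization of $C$ factors as $\mathbb A^1_\theta\to\bar C\to C$. Both maps are bijective, because $A'$ is cuspidal.

*Step 1: the cover $G_1$ has at most one branch point.* Let $\lambda$ be a branch point, with ramification index $\alpha\geq2$. The group $\mu$ acts freely where $U\neq0$. Therefore:

> $(**)$ Each point of $\pi^{-1}(\lambda)$ at which $U\neq0$ has multiplicity divisible by $\alpha$. At most one point of $\pi^{-1}(\lambda)$ has $U=0$.

Thus $\#\pi^{-1}(\lambda)\le1+(m-1)/\alpha$. So $\lambda$ accounts for at least $(m-1)(1-1/\alpha)$ of the $m-1$ critical points of $\pi$.

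Suppose there is more than one branch point. Then there are exactly two, both with $\alpha=2$. Over each of them $\pi$ has one simple point, where $U=0$, and all its other points are double. Hence $G_1\cong\mathbb C^*$ and $|\mu|=2$.

The normalization of $\tilde C$ is the double cover of the $\theta$-line branched at the two simple points. So it is $\mathbb C^*$, and it maps bijectively onto $\tilde C$. Its finite map to $G_1$ is $\xi\mapsto\xi^m$ in suitable coordinates. By $(*)$, $U$ has no zero on it, a contradiction.

Consequently $G_1$ is a line with a coordinate $\eta$ such that $\tau=\eta^\alpha$, after a translation of $\tau$. Here $\alpha=|\mu|\geq1$. The group $\mu$ acts on $G_1\times\mathbb A^1=\mathbb A^2$ linearly, and freely off the origin.

*Step 2: the case where $G$ is smooth.* Now $V=\mathbb A^2/\mu$. By 2.5(b), $C$ is an orbit closure of a $\mathbb C^*$-action on $V$. We may take $\theta$ homogeneous for this action.

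The module $N_j=\bigoplus_{b\geq0}A_{j-bd}U^b$, if nonzero, consists of the invariant sections of an equivariant line bundle on $G\times\mathbb A^1$. So it is reflexive of rank one on $V$. Every Weil divisor on $V$ is linearly equivalent to a $\mathbb C^*$-invariant one, so $N_j$ admits a compatible $\mathbb C^*$-action.

The module $A'_j$ is the quotient of $N_j\otimes\mathcal O_C$ by its torsion, and it inherits this action. A graded torsion-free $\mathcal O_C$-module of rank one is isomorphic to a span of powers of $\theta$. So $A'$ is monomial.

*Step 3: if $p$ is a singular point of $G$, then $\pi$ is totally ramified over $\tau(p)$.* It suffices to show that $h(p,U)$ has only one root, or to check total ramification directly.

Suppose first that $G$ has two branches $p',p''$ at $p$, and let $U_0\neq0$ be a root of $h(p,U)$. Only the identity of $\mu_r$ fixes $U_0$. So $(p',U_0)$ and $(p'',U_0)$ give distinct points of $\bar C$ with the same image in $C$. This is impossible, and hence $h(p,U)=U^m$.

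Suppose now that $G$ is unibranch at $p$, and regard $p$ as a point of $G_1$. Every function on $G$ has zero $\eta$-derivative at $p$. Thus
$$h_\eta(p,U)\equiv0. \tag{3}$$
The map $\tilde C\to\bar C$ is a covering off the origin, and $\bar C$ is homeomorphic to $\mathbb C$. So the connected components of $\tilde C$ are simply connected, and $\tilde C$ is unibranch off the origin. By 2.5(a), in suitable coordinates $(x,y)$ of $\mathbb A^2$, either $h$ is weighted homogeneous, or $h$ is a polynomial in $x$ of degree at least $2$.

In the first case $0$ is the only possible critical value of $h$. By (3), every root of $h_U(p,U)$ is then a root of $h(p,U)$. So $h(p,U)$ has only one root.

In the second case $\tilde C$ is disconnected. So it misses the origin and consists of $\alpha\geq2$ lines. By (3), $x_\eta(p,U)\equiv0$. Hence $x_U(p,U)$ has no zeros, and $x(p,U)$ has degree one. This gives $m=\alpha$, and by $(**)$ the polynomial $\pi$ is totally ramified over $\tau=0$.

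It remains to exclude $\tau(p)\neq0$ in this second case. The polynomial $\pi$ is unramified over $\tau\neq0$. By the first part of this step, all points of $G$ over $\tau\ne0$ are unibranch, so they have trivial stabilizers. Thus $G\to\operatorname{Spec}A_0$ is étale over $\tau\neq0$.

If $\tau(p)\neq0$, it follows that $A_0$ is singular at $\tau(p)$. Since $A$ is monomial, $A_0$ is smooth at every other point. So the module $A_d$ is invertible, and being monomial it is free. Its generator vanishes on $G$ exactly over $\tau=0$. The $r$-th power of the generator shows that $\tau^k\in A_0$ for some $k>0$. This function has nonzero derivative at $\tau(p)$, a contradiction.

*Step 4: the case where $G$ is singular.* By Step 3 we may choose coordinates with $\tau=\theta^m$, and $G$ is smooth over $\tau\neq0$. By $(**)$ it is also étale there. The ring $A$ is monomial for this choice of $\tau$, since $A_0$ is smooth away from $\tau=0$.

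Localize $A$ at $\tau\neq0$, and denote the result by $A^*$. Then $A^*_0=\mathbb C[\tau^{\pm1}]$, and $A^*_d$ is generated by a unit $T$. By $(*)$, $U/T$ is a monomial in $\theta$.

Let $\rho$ generate $A_j^*$. Since $A$ is monomial, each $A_{j-bd}T^b\subset A^*_j$ is $\rho$ times a span of powers of $\tau$. Therefore
$$A'_j=\sum_{b<m}A_{j-bd}T^b\,(U/T)^b$$
is $\rho$ times a span of powers of $\theta$. ∎

## 4. Branches of a resolution graph

**4.1. Definitions.** Fix a good resolution of a normal surface germ whose exceptional divisor $E$ is a tree $\Gamma$ of rational curves. Let $e=(u^-,u)$ be an oriented edge.

The *branch* $\Gamma_e$ is the component of $\Gamma\setminus u^-$ containing $u$. We write $E(\Gamma_e)$ for the union of its curves, and $X_e$ for the germ obtained by contracting them. The *children* of $e$ are the edges $(u,u')$ with $u'\neq u^-$. Iterating gives the *descendants* of $e$.

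Put $\infty=E_u\cap E_{u^-}$. Identify $E_u\setminus\infty$ with a $\tau$-line, and trivialize $\mathcal O(-E_u)$ on it.

Let $B_e$ be the ring of germs along $E(\Gamma_e)$ of meromorphic functions with poles only on $E$. If $a\in B_e$ has order $j$ along $E_u$, its *initial form* $\operatorname{in}(a)$ is a nonzero meromorphic section of $\mathcal O(-jE_u)|_{E_u}$. Let $i$ be the order of this section at $\infty$. We call $(i,j)$ the *exponent* of $a$. As a rational function of $\tau$,
$$\deg\operatorname{in}(a)=-i-jE_u^2. \tag{4}$$

Let $S_e\subset\mathbb Z^2$ be the set of exponents, and let $R_e=\bigoplus_jR_{e,j}$ be the graded ring of initial forms. We call $a$ *pure* if near $\infty$ it is a unit times a monomial in local equations of $E_{u^-}$ and $E_u$.

The edge $e$ is *tame* if the following hold.

- **(T1)** Every element of $S_e$ is the exponent of a pure function in $B_e$.
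- **(T2)** For some choice of $\tau$, each $R_{e,j}$ has the form $\rho_j\cdot\operatorname{span}\{\tau^k:k\in I_j\}$, with $\rho_j\in\mathbb C(\tau)^*$ and $I_j\subset\mathbb N$ cofinite.
- **(T3)** Some unit of $B_e$ vanishes along $E_u$.

By negative definiteness, the unit in (T3) is holomorphic and vanishes along $E_{u^-}$.

**4.2. Lemma.** *Assume (T1), and let $0\neq a\in B_e$ have order $i$ along $E_{u^-}$.*

*(a) For any $k$, the function $a$ is a finite sum of pure functions with distinct exponents, plus a remainder of order at least $k$ along $E_u$. All these terms have order at least $i$ along $E_{u^-}$.*

*(b) If the initial form of $a$ along $E_{u^-}$ has order $j$ at $\infty$, then $(i,j)\in S_e$.*

*Proof.* Subtract from $a$ a pure function with the same exponent and leading coefficient, and repeat. This does not lower the order along $E_{u^-}$. For a fixed order along $E_u$, the order at $\infty$ is bounded above, by negative definiteness. This proves (a).

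For (b), take $k>j$. Then $(i,j)$ must be the exponent of one of the pure terms. ∎

**4.3. Lemma.** *(a) The algebra $R_{e,0}\subset\mathbb C[\tau]$ separates points. If $p\in E_u$ lies on no other exceptional curve, then $\operatorname{ord}_pR_{e,j}=\mathbb N$ for all $j$.*

*(b) If $e'$ is a descendant of $e$, every nonzero homogeneous element of $R_{e'}$ is the initial form of an element of $B_e$.*

*(c) If a child $e'$ is attached at $p\in E_u$ and satisfies (T1), then $\operatorname{ord}_pR_{e,j}=\{k:(j,k)\in S_{e'}\}$.*

*Proof.* In a neighborhood of $E(\Gamma_e)$, contract the branches of the children of $e$. This gives a partial resolution of $X_e$ with one exceptional curve $\bar E_u$. The disc cut out on it by $E_{u^-}$ is an ample divisor.

Let $\mathcal G_j$ be the coherent sheaf of meromorphic functions with order at least $j$ along $\bar E_u$ and no other poles. Its stalk at the point corresponding to a child $e'$ consists of the elements of $B_{e'}$ of order at least $j$ along $E_u$.

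By Serre's theorem, germs of $\mathcal G_j$ at finitely many points of $\bar E_u\setminus\infty$ can be approximated simultaneously, to any order, by a global section with poles along $E_{u^-}$. Such a section is an element of $B_e$. This gives (a), (b) and the inclusion $\supset$ in (c). The opposite inclusion is 4.2(b). ∎

**4.4. Lemma.** *If $X_e$ is rational or smooth, then $e$ is tame and $R_{e,0}=\mathbb C[\tau]$.*

*Proof.* Let $a\in B_e$ have exponent $(i,j)$, and let $l$ be the part of its divisor supported on $E(\Gamma_e)$. Then $\mathcal O(-l-iE_{u^-})$ has non-negative degree on every curve of $\Gamma_e$. By 2.3 it has a section which does not vanish at $\infty$. This proves (T1).

Applying 2.3 to $\mathcal O(E_{u^-})$ gives an element of $R_{e,0}$ of degree one. So $R_{e,0}=\mathbb C[\tau]$, and each $R_{e,j}$ is free. This proves (T2).

Finally, choose $i>0$ and a cycle $l$ on $\Gamma_e$ such that $l+iE_{u^-}$ is numerically trivial on $E(\Gamma_e)$. By 2.3 this divisor is principal, which proves (T3). ∎

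For $(i,j)\in\mathbb Z^2$ define
$$z_e(i,j)=\sum_l\ \prod_{v\in\Gamma_e}c_{\delta_v}\big(-(l+iE_{u^-})\cdot E_v\big).$$
Here $l$ runs over the integral cycles on $\Gamma_e$ with $l_u=j$, and $\delta_v$ is the valence in $\Gamma$. By negative definiteness, only finitely many terms are nonzero.

**4.5. Proposition.** *Assume that $e$ and all its descendants are tame. Then $z_e$ is the characteristic function of $S_e$, and $p_g(X_e)=\mathfrak s(\Gamma_e)$.*

*Proof.* We use induction on the size of $\Gamma_e$. Let $e_p$ denote the child attached at $p\in E_u$. Separating the factor $v=u$ in the definition of $z_e$ gives
$$(1-s)\sum_iz_e(i,j)\,s^{-i-jE_u^2}=\prod_{e_p}\Big[(1-s)\sum_kz_{e_p}(j,k)\,s^k\Big]. \tag{5}$$
On the other hand, (T2) gives
$$(1-s)\sum_{k\in\deg R_{e,j}}s^k=\prod_{p\in E_u\setminus\infty}\Big[(1-s)\sum_{k\in\operatorname{ord}_pR_{e,j}}s^k\Big]. \tag{6}$$
Indeed, the factor at $p\neq0$ is $s^{\operatorname{ord}_p\rho_j}$, and both sides equal $s^{\deg\rho_j}(1-s)\sum_{k\in I_j}s^k$.

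By 4.3(a), 4.3(c) and induction, the right-hand sides of (5) and (6) agree. Together with (4), this proves the first claim.

For the second claim we apply 2.2 to $X_e$ and $u$. Condition (i) follows from (T3), and (iii) holds by induction. The valence of $u$ in $\Gamma_e$ is $\delta_u-1$, so the coefficient of $t^j$ in $Z_{\Gamma_e,u}$ is
$$\sum_{i\geq0}z_e(i,j)=\#\{i\geq0:(i,j)\in S_e\}.$$
A holomorphic function has $i\geq0$. Conversely, a pure function with $i\geq0$ has no poles off $E(\Gamma_e)$, so it is holomorphic. By (T1), the number above is therefore $\dim\mathcal F_j/\mathcal F_{j+1}$. This is condition (ii). ∎

## 5. Isolated singularities

**5.1. The covering.** Let $g$ be a Weierstrass polynomial such that $X=\{g=0\}$ has an isolated singularity with rational homology sphere link. Let $\tilde Y\to(\mathbb C^2,0)$ be an embedded resolution of the discriminant, with graph $\Gamma^Y$. Every oriented edge $\epsilon$ of $\Gamma^Y$ satisfies the hypothesis of 4.4. We write $B_\epsilon,R_\epsilon,S_\epsilon$ for the corresponding objects on $\tilde Y$.

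Let $X'\to\tilde Y$ be the normalized pull-back of $X$. Its singularities are cyclic quotients, lying over double points of the total transform of the discriminant. Resolving them by strings of rational curves gives a good resolution of $X$. Its graph $\Gamma$ is a tree of rational curves.

Let $\epsilon=(w^-,w)$ be an oriented edge of $\Gamma^Y$. A connected component $W\subset X'$ of the preimage of $E(\Gamma^Y_\epsilon)$ is *simple* if it has only one point over the corner $E_{w^-}\cap E_w$.

This point corresponds to a path $u_0,u_1,\dots,u_m=v$ in $\Gamma$. Here $u_0$ lies over $w^-$, the vertex $v$ lies over $w$, and the interior vertices form the string resolving the point. Put $e_k=(u_{k-1},u_k)$.

The sheets of $X$ near $W$ define a monic factor $P\in B_\epsilon[z]$ of $g$. At the corner, $P$ is irreducible and quasi-ordinary, and we use the notation of 2.4 for it. Its approximate roots belong to $B_\epsilon[z]$, so they are defined along the whole branch. For each $k$, the orders along $E_{u_{k-1}}$ and $E_{u_k}$ identify $\Lambda$ with $\mathbb Z^2$. In this way we regard $S_{e_k}$ as a subset of $\Lambda$.

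**5.2. Proposition.** *If $W$ is simple, then $e_1$ and all its descendants are tame. Moreover,*
$$S_{e_k}=\bigsqcup_b\,(b\cdot\gamma+S_\epsilon)\qquad(1\le k\le m). \tag{7}$$

*Proof.* The curve $E_v$ is the only curve of $W$ over $E_w$. Let $\epsilon'$ be a child of $\epsilon$, and let $W'\subset W$ be a component of the preimage of $E(\Gamma^Y_{\epsilon'})$. Since $\Gamma$ is a tree, $W'$ meets $E_v$ only once. So $W'$ is simple. The other branches attached to $v$ inside $\Gamma_{e_m}$ are strings, and 4.4 applies to them. By induction, it suffices to treat $e_1,\dots,e_m$.

Property (T3) is pulled back from $\epsilon$.

*Proof of (T1) and (7).* Off the exceptional set, a neighborhood of $W$ is the smooth hypersurface $\{P=0\}$. Hence
$$B_{e_1}=B_\epsilon[z]/(P)=\bigoplus_bB_\epsilon\,Q^b .$$
Write $a\in B_{e_1}$ in this basis, and expand its coefficients by 4.2(a). This writes $a$ as a finite sum of terms $a'Q^b$ with $a'$ pure, plus a remainder of arbitrarily high order along $E_{u_1},\dots,E_{u_m}$.

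On the toric germ, each term is a unit times a monomial. By 2.4, the exponents of these monomials are distinct. So their initial forms along $E_{u_k}$ cannot cancel, and the exponent of $a$ at $e_k$ is that of one of the terms. By 4.3(b), this proves (T1) and (7).

*Proof of (T2) for $k<m$.* The initial forms of the terms $a'Q^b$ are monomials in the toric coordinate of $E_{u_k}$. So each $R_{e_k,j}$ is spanned by monomials. By 4.3(a), $R_{e_k,0}$ has finite codimension in $\mathbb C[\tau]$, and (T2) follows.

*Proof of (T2) for $k=m$.* Take orders and initial forms along $E_v$. The absence of cancellation gives
$$R_{e_m}=\bigoplus_bR_\epsilon\operatorname{in}(Q^b).$$
Let $A^{(k)}$ be the sum of those summands which involve only $Q_1,\dots,Q_k$.

By degree in $z$, the polynomial $Q_{k+1}-Q_k^{n_k}$ is a $B_\epsilon$-combination of the $Q^b$ involving only $Q_1,\dots,Q_k$. By 2.4, $\operatorname{ord}Q_{k+1}\geq n_k\operatorname{ord}Q_k$, where $Q_{r+1}=P$ has infinite order. Call $k$ a *break* if $k=0$ or if this inequality is strict. For $k\geq1$ we obtain
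$$\operatorname{in}(Q_k)^{n_k}\in A^{(k)}\ \text{ if $k$ is a break},\qquad \operatorname{in}(Q_{k+1})-\operatorname{in}(Q_k)^{n_k}\in A^{(k)}\ \text{ otherwise}.$$

Let $k<k'$ be consecutive breaks, assume that $A^{(k)}$ is a ring, and put $U=\operatorname{in}(Q_{k+1})$. The second relation shows that $A^{(k')}$ is free over $A^{(k)}$ on the powers $U^b$ with $b<n_{k+1}\cdots n_{k'}$. The first relation then shows that $A^{(k')}=A^{(k)}[U]/(h)$, with $h$ homogeneous and monic.

Thus $R_{e_m}$ is obtained from $R_\epsilon$ by a tower of extensions as in 3.2. The top ring is cuspidal by 4.3(a), so all the rings are cuspidal by 3.2(a). The bottom ring is monomial by 4.4, so all the rings are monomial by 3.2(b). This is (T2). ∎

**5.3. Theorem.** *Let $X$ be as in 5.1. If $g$ has an irreducible corner, then $p_g(X)=\mathfrak s(\Gamma)$. Equivalently, $\operatorname{def}(g)=0$.*

*Proof.* Blowing up away from the irreducible corner $q$, we may assume that $q$ lies on an embedded resolution $\tilde Y$ of the discriminant. Let $\epsilon=(w^-,w)$ and $\bar\epsilon$ be the two orientations of the edge $q$.

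Only one point of $X'$ lies over $q$. So the preimage of each of the two branches is connected and simple. In both cases $P=g$, and the $Q^b$ form a basis of $\mathcal O_X$ over $\mathbb C\{x,y\}$.

Let $v$ be the vertex over $w$, let $e=e_m$ be as in 5.1, and let $\bar e$ be the reverse of $e$. We apply 2.2 to $X$ and $v$. For (i), take the equation of a plane curve whose strict transform meets the exceptional divisor only at a general point of $E_w$. Condition (iii) follows from 5.2 and 4.5.

It remains to prove (ii). Regard $S_e$ and $S_{\bar e}$ as subsets of the same lattice $\Lambda$. By 4.5, the coefficient of $t^j$ in $Z_{\Gamma,v}$ is
$$\sum_iz_e(i,j)\,z_{\bar e}(j,i)=\#\{\text{elements of }S_e\cap S_{\bar e}\text{ of order }j\text{ along }E_v\}.$$
So we must show that the exponents at $e$ of the elements of $\mathcal O_X$ form the set $S_e\cap S_{\bar e}$. They lie in this set, by 4.2(b) applied to $\bar e$.

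Conversely, by (7), an element of $S_e\cap S_{\bar e}$ has the form $b\cdot\gamma+\beta$ with $\beta\in S_\epsilon\cap S_{\bar\epsilon}$. Take pure functions of exponent $\beta$ in $B_\epsilon$ and in $B_{\bar\epsilon}$. Their orders along the exceptional curves glue to a cycle $l$ on $\tilde Y$, and $\mathcal O(-l)$ has non-negative degree on every exceptional curve. By 2.3, some $a\in\mathbb C\{x,y\}$ is pure of exponent $\beta$ at $q$. Then $aQ^b\in\mathcal O_X$ has the required exponent. ∎

## 6. The boundary of the Milnor fiber

**6.1. The Iomdin series.** Let $g$ be as in 1.4, and put $X=\{g=0\}$. The map $(g,x):(\mathbb C^3,0)\to(\mathbb C^2,0)$ defines an isolated complete intersection singularity. We recall the standard consequences; see [Sie, NS].

The function $x$ maps $F$ to a disc, with finitely many singular fibers. It makes $M$ an open book whose page $\Phi$ is the Milnor fiber of $(g,x)$. Let $m_v$ be its monodromy.

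Let $\Phi'\subset\Phi$ be the union of the local Milnor fibers of the singular points of a nearby curve $X\cap\{x=\text{const}\}$. Let $m_h$ be the product of their local monodromies. The map $m_v$ preserves $\Phi'$ and commutes with $m_h$ up to isotopy.

The mapping torus $V\subset M$ of $m_v|\Phi'$ has one connected component for each curve $\Sigma_j$ of the singular locus of $X$. The boundary tori of this component correspond to the curves over $\Sigma_j$ in the normalization of $X$. The complement $M\setminus V$ is the link of $X$ minus a neighborhood of the singular locus.

For $N\gg0$ the germ $g+x^N$ has an isolated singularity. Its Milnor fiber is obtained from $F$ by enlarging the base disc and adding $N$ singular fibers, each with monodromy $m_h$. Each of them contributes 2-handles, attached along a fixed system of vanishing cycles on consecutive pages. The link is the open book with monodromy $m_vm_h^N$. Its spin structure restricts on $\Phi$ to the same one as that of $M$.

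**6.2. Lemma.** *(a) The germ $X$ is irreducible, and each $\Sigma_j$ has an irreducible preimage in its normalization.*

*(b) Some power $m_h^{N_0}$ is a product $\psi=\prod_c t_c^{k_c}$ of Dehn twists along disjoint curves $c\subset\Phi$. In $M$, all linking numbers of these curves vanish, including their self-linking numbers for the page framing.*

*Proof.* (a) Since $F$ is Stein, $H^1(F;\mathbb Q)$ injects into $H^1(M;\mathbb Q)=0$. By the Wang sequence, $X$ is irreducible. So $M\setminus V$ is connected. Every torus in $M$ separates, so each component of $V$ has only one boundary torus.

(b) The monodromy of a plane curve singularity is pseudo-periodic. Take the canonical reduction curves of $m_h|\Phi'$, together with curves parallel to $\partial\Phi'$. Replace each curve by the two boundary circles of an annular neighborhood. A power of $m_h$ is a product of twists along the resulting curves. We may assume that $m_v$ permutes these curves and preserves their coorientations.

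Each $m_v$-orbit of curves sweeps out a torus in $V$. The side of this torus which does not contain $M\setminus V$ fibers over the circle. The oriented boundary of its fiber consists of the curves of the orbit, which are parallel on the torus. So each of them is rationally null-homologous on that side. These sides are pairwise nested or disjoint, and the page framing is the torus framing. The claim follows. ∎

**6.3. Proposition.** *For all large and divisible $N$, the link of $g+x^N$ is a rational homology sphere. There is a polynomial $\mathcal P$ such that $\operatorname{def}(g+x^N)=\mathcal P(N)$ for these $N$, and $\operatorname{def}(g)=\mathcal P(0)$.*

*Proof.* For $a\in\mathbb N$, let $F_a$ be the 4-manifold obtained from $F$ by adding $aN_0$ singular fibers as in 6.1. Let $M_a=\partial F_a$, with the spin structure determined by the page, and let $\sigma_a$ be the associated $spin^c$ structure. Then $F_0=F$, and $F_a$ is the Milnor fiber of $g+x^{aN_0}$ for $a\gg0$.

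The manifold $M_a$ is obtained from $M$ by $(-1/ak_c)$-surgery on the curves $c$. Put $H=H_1(M)$. By 6.2(b), $|H_1(M_a)|=|H|$. Moreover, for knots $\kappa,\kappa'$ disjoint from the curves $c$,
$$Lk_{M_a}(\kappa,\kappa')=Lk_M(\kappa,\kappa')+a\sum_ck_c\,Lk_M(\kappa,c)\,Lk_M(\kappa',c). \tag{8}$$
We show that the three terms of the defect are polynomials in $a$ on some progression $a_0\mathbb N$.

*The signature.* The cobordism from $M_a$ to $M_{a+1}$ consists of 2-handles attached along a fixed framed link in the complement of the curves $c$. Its intersection form is the rational linking matrix $L(a)$ of this link in $M_a$. By (8), $L(a)$ is an affine function of $a$. For $a\in\mathbb N$ we have
$$|\det L(a)|=|H_1(M_{a+1})|/|H_1(M_a)|=1 .$$
So the polynomial $\det L(a)$ is constant, and $L(a)$ is nondegenerate for all real $a$. Its signature is therefore constant. By Novikov additivity, $\sigma(F_a)$ is affine in $a$.

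*The Casson–Walker invariant.* Fix the surgery coefficients on all curves but one. By 6.2(b), the framing of the remaining curve is its rational longitude, and this longitude meets every slope $-1/k$ once. So the Dedekind sums in Walker's surgery formula [Wa] vanish, and $\lambda_W$ is affine in $k$. A function which is affine in each of its variables is a polynomial. Hence $\lambda_W(M_a)$ is a polynomial in $a$.

*The torsion.* Two pages form a Heegaard surface $S$ of $M$ containing the curves $c$. The manifold $M_a$ is obtained by regluing the two handlebodies by $\psi^a$.

Let $a$ be divisible by $2|H|^2$. Then $\psi^a$ preserves the epimorphism $H_1(S)\to H$, and this identifies $H_1(M_a)$ with $H$. The map $\psi^a$ lifts to a product of twists along disjoint curves in the $H$-cover of $S$, with exponents proportional to $a$. So the action of the lift on first homology is affine in $a$.

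The cellular complex of the $H$-cover of $M_a$ has the form
$$\mathbb Z[H]\xrightarrow{\ \partial_3\ }\mathbb Z[H]^k\xrightarrow{\ \partial_2\ }\mathbb Z[H]^k\xrightarrow{\ \partial_1\ }\mathbb Z[H].$$
Fix lifts of the cells in each handlebody. Then $\partial_1$ and $\partial_3$ do not depend on $a$. The map $\partial_2$ is the equivariant intersection matrix of the two meridian systems, so it is affine in $a$.

For a non-trivial character of $H$, the torsion of this complex is a minor of $\partial_2$, divided by nonzero entries of $\partial_1$ and $\partial_3$. This includes the non-acyclic case, where both are zero. The refined sign depends only on the sign of $\det\partial_2$ over $\mathbb Z$ (see [Tu]). This determinant is a polynomial in $a$ of absolute value $|H|$, so it is constant.

The chosen lifts define a $spin^c$ structure $\sigma'_a$ on $M_a$, and we choose them so that $\sigma'_0=\sigma_0$. We have shown that $\mathcal T_{M_a,\sigma'_a}\in\mathbb Q[H]$ is a polynomial in $a$. It remains to prove that $\sigma'_a=\sigma_a$ for sufficiently divisible $a$.

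On a rational homology sphere, a $spin^c$ structure is determined by its linking quadratic function $H\to\mathbb Q/\mathbb Z$ [DM2]. This function is in turn determined by the torsion modulo $\mathbb Z[H]$ [DM1]. For sufficiently divisible $a$ we have $\mathcal T_{M_a,\sigma'_a}\equiv\mathcal T_{M,\sigma_0}$ modulo $\mathbb Z[H]$. So $\sigma'_a$ and $\sigma_0$ have the same quadratic function.

For a spin structure, the quadratic function sends a knot $\kappa$ to one half of its linking number with a parallel, where the spin structure prescribes the parallel modulo $2$. We may take $\kappa$ in a neighborhood of a page disjoint from the curves $c$. By (8), $\sigma_a$ and $\sigma_0$ then have the same quadratic function too. Hence $\sigma'_a=\sigma_a$. ∎

**6.4. Stability of corners.** Let $P$ be an irreducible quasi-ordinary polynomial, and perturb its non-leading coefficients by multiples of a high power of $x_1x_2$. Along the segment joining the two polynomials, the discriminant remains the same monomial times a unit. So the associated covering of $\{x_1x_2\neq0\}$ does not change. The orders of the differences of the roots do not change either. Thus the perturbed polynomial is irreducible and quasi-ordinary, with the same $\Lambda$ and the same $\gamma_k$.

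**6.5. Proof of Theorem 1.4.** By 6.3, it suffices to show that $\operatorname{def}(g+x^N)$ is independent of $N$, for large and divisible $N$. Write $X_N=\{g+x^N=0\}$.

Fix an embedded resolution $\tilde Y$ of the discriminant of $g$, with non-empty exceptional divisor $E$. Let $q_1,\dots,q_k$ be the points where the strict transform meets $E$. Near every other point of $E$, the discriminant of $g+x^N$ vanishes only on $E$.

At $q_i$, the polynomial $g$ splits into irreducible quasi-ordinary factors. By 6.2(a), two different factors have no common zero off $E$. So their resultants are units times powers of a local equation $x_1$ of $E$. By Hensel's lemma, $g+x^N$ has a corresponding factorization. Its factors are congruent to those of $g$ modulo $x_1^{N-c}$, with $c$ independent of $N$.

Blow up each $q_i$. By 6.4, each factor of $g+x^N$ is irreducible and quasi-ordinary at the new corner, with data independent of $N$. Complete this to an embedded resolution of the discriminant of $g+x^N$, and let $\Gamma_N$ be the resulting graph of $X_N$.

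Each factor defines a simple component in the sense of 5.1, and hence a branch $\Gamma_e\subset\Gamma_N$ with $e=e_1$. Call these the *outer branches*. The rest of $\Gamma_N$ is determined by the covering away from the $q_i$ and at the new corners, so it does not depend on $N$. By 5.2 and 4.5, each outer branch satisfies $p_g(X_e)=\mathfrak s(\Gamma_e)$. Its function $z_e$ is independent of $N$, by (7).

Apply (2) successively to all vertices outside the outer branches. Each series which occurs depends on the outer branches only through the functions $z_e$. Therefore
$$\mathfrak s(\Gamma_N)-\sum_e\mathfrak s(\Gamma_e)\quad\text{is independent of }N .$$

Now let $X'_N$ be the normalized pull-back of $X_N$ to the fixed surface $\tilde Y$. Let $\mathcal A_N$ be the direct image of its structure sheaf on $\tilde Y$. The singularities of $X'_N$ are the germs $X_e$ and some cyclic quotients. Hence
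$$p_g(X_N)-\sum_ep_g(X_e)=h^1(\tilde Y,\mathcal A_N).$$

The sections of $\mathcal A_N$ are the polynomials in $z$ of degree less than $\deg g$, with coefficients meromorphic along $E$, whose values at the roots of $g+x^N$ are bounded near general points of $E$. As $N$ grows, these roots agree with those of $g$ to arbitrarily high order along $E$. So for large $N$, the two Vandermonde matrices differ by a bounded matrix with bounded inverse. Thus the $\mathcal O_{\tilde Y}$-module $\mathcal A_N$ is independent of $N$.

It follows that $\operatorname{def}(g+x^N)=\mathfrak s(\Gamma_N)-p_g(X_N)$ is independent of $N$. ∎

**6.6. Proof of Theorem 1.2.** After a linear change of $(x,y)$, the germ $g(0,y,z)$ is reduced. By 6.4, an irreducible corner of $g$ is also one of $g+x^N$ for $N\gg0$. By 1.4 and 5.3, for large and divisible $N$,
$$\operatorname{def}(g)=\operatorname{def}(g+x^N)=0 .\qquad∎$$

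**6.7. Proof of Corollary 1.3.** We start with (c). The curve $\{g=\phi=0\}$ is the full preimage in $X$ of a plane branch $D$. By 6.2(a), the preimage of $D$ in the normalization of $X$ is also irreducible.

Take an embedded resolution of the union of $D$ and the discriminant. Let $q$ be the point where the strict transform of $D$ meets the exceptional divisor. At $q$ the polynomial $g$ is quasi-ordinary. Distinct irreducible factors would give distinct curves over $D$ in the normalization, so $g$ is irreducible at $q$. Blowing up $q$ produces an irreducible corner.

Case (a) follows from (c), with $\phi$ an irreducible factor of $f$. In case (b), $g$ is irreducible by 6.2(a), and two toric blow-ups produce an irreducible corner. ∎

**6.8. Remarks.**

(1) The hypotheses of 1.2 and 1.3(c) cannot be weakened in the obvious ways. Let $g_5$ define a rational plane quintic with two cusps, of multiplicity sequences $[3]$ and $[2,2,2]$. Let $g=g_5+\ell^6$, with $\ell$ a general linear form. By [LMN, 4.1], $p_g=10$ and $\mathfrak s=8$, so $\operatorname{def}(g)=-2$.

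For a general projection, the exceptional curve of the first blow-up of the plane has an irreducible preimage. So in 1.2 the corner cannot be replaced by an exceptional curve. Also, the line through the two cusps meets the quintic nowhere else, and the corresponding plane cuts $\{g=0\}$ in exactly two branches. So in 1.3(c) one cannot allow two branches.

(2) If $\partial F$ is an integral homology sphere, so are the links in 1.4, since $|H_1(M_a)|=|H|$. Hence the Casson invariant conjecture for isolated hypersurface singularities is equivalent to its extension to all reduced germs in $\mathbb C^3$. We do not prove that conjecture. By 1.2, it would follow if every such germ with integral homology sphere link had an irreducible corner in suitable coordinates. We were unable to decide whether this is so.
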